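# Relay network capacity within 3N/8 bits with lattice codes, and the optimal constant under fading

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that lattice quantize-map-and-forward (QMF) achieves the cutset bound of every real Gaussian unicast relay network with $N$ antennas to within $3N/8$ bits. The best previous gap, for any coding scheme, was $N/2$ bits. Relative to the cutset value with independent inputs, our gap is $\gamma N$ bits, where $\gamma=\frac12\log_2\kappa=0.2938\ldots$ and $\kappa=1.50283\ldots$ is the growth constant of the recursion $x\mapsto x^2+1$.

The constant $\gamma$ is optimal over all coding schemes. For networks with symmetric fast fading known at the destination, the worst-case gap between capacity and the cutset bound is $\gamma N-O(\log N)$ bits.

## 1. Model and results

Logarithms are natural, and rates are in nats unless bits are specified.

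### Model

A network has $N$ real antennas, partitioned into nodes. One node is the source and another is the destination. At time $t$,
$$Y(t)=G(t)X(t)+Z(t),\qquad Z(t)\sim\mathcal N(0,I_N)\ \text{i.i.d.}$$
The matrices $G(t)$ are i.i.d., independent of the noise and the message, and satisfy $\mathbb E\|G\|^2<\infty$. Every node knows their law, and only the destination observes their values, as in [7]. The usual **static** network is the case of deterministic $G$.

Powers are absorbed into $G$, so a node's average power is at most its number of antennas. Unequal numbers of transmit and receive antennas are handled by padding $G$ with zeros. A complex antenna counts as two real ones.

A *cut* is a set $S\subset[N]$ that is a union of nodes and contains the source but not the destination. Let $G_S$ be the submatrix of $G$ with rows $S^c$ and columns $S$. Write $C$ for the capacity, and put
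$$C_{\rm iid}=\min_S\tfrac12\mathbb E\log\det(I+G_SG_S^T),\qquad 
\bar C=\sup_{P_X}\min_S I(X_S;Y_{S^c}\mid X_{S^c},G).$$
The cutset bound and the maximum-entropy property of Gaussians give
$$C\le\bar C\le\min_S\ \max_{K\succeq0,\ \operatorname{tr}K\le|S|}\tfrac12\mathbb E\log\det(I+G_SKG_S^T).\tag{1}$$

A network has **symmetric fading** if its nodes have one antenna each and the entries of $G$ are independent and symmetric about zero. In that case $\bar C=C_{\rm iid}$. Indeed, flipping signs of columns of $G$ preserves its law. By concavity of $\log\det$, the input covariance may therefore be replaced by its diagonal.

### Previous results

Avestimehr, Diggavi and Tse [1] introduced QMF and proved $\bar C-C=O(N)$. Özgür and Diggavi [2] obtained such a bound with nested lattice codes and structured relay maps. Their main theorem gives the rate $C_{\rm iid}-(1+\frac12\log2)N$.

Noisy network coding [3] is within $0.63N$ bits of $\bar C$. With quantization at the noise level it is within $0.5N$ bits of $C_{\rm iid}$. For static networks, distributed decode–forward [4] is within $0.5N$ bits of $\bar C$, which is the best general gap I know of. For half-duplex networks of $N'$ complex single-antenna nodes, the best gap I know of is $1.96N'$ bits [5]. Smaller gaps are known for special topologies and for minimum cuts of low rank, using coarse quantization [6, 7].

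In the other direction, Wu and Özgür [8], using a reduction of Courtade and Özgür [9], showed that a gap of about $0.01N$ bits is unavoidable in static networks. The single-relay converse behind that bound has since been sharpened; see [10]. To my knowledge, matching constants were not known for either static or fading networks.

### New results

Let $\sigma_0=1$ and $\sigma_j=\sigma_{j-1}^2+1$, giving the sequence $1,2,5,26,677,\dots$. Define, as in [11],
$$\kappa=\lim_{j\to\infty}\sigma_j^{1/2^j}=1.50283\ldots$$

**Theorem 1.** In every network, static or fading, QMF with nested lattice codes and affine relay maps over a finite field achieves all rates below each of

- (a) $C_{\rm iid}-\frac N2\log\kappa$, a gap of less than $0.2939N$ bits;
- (b) $\bar C-\frac{3N}{8}\log 2$, a gap of $0.375N$ bits.

**Theorem 2.** Let $\Gamma(N)$ be the supremum of $\bar C-C$ over $N$-node networks with symmetric fading. Then
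$$\frac N2\log\kappa-O(\log N)\ \le\ \Gamma(N)\ \le\ \frac N2\log\kappa .$$
In particular, no coding scheme can improve the constant in Theorem 1(a).

**Corollary 3.** In a static half-duplex network of $N'$ complex single-antenna nodes, lattice QMF with a fixed schedule is within $1.75N'$ bits of the cutset bound. Here the cutset bound allows random schedules and power control.

| Gap in bits | Best previous | This paper |
|---|---|---|
| To $\bar C$, static | $0.5N$ [4] | $0.375N$ |
| To $C_{\rm iid}$ | $0.5N$ [3, 4] | $0.2939N$ |
| To $\bar C$, symmetric fading | $0.5N$, from [3] | $0.2938\ldots N$, optimal |
| To the half-duplex cutset bound, complex | $1.96N'$ [5] | $1.75N'$ |

Across a cut, QMF pays for fine quantization on the source side and for coarse quantization on the destination side. We would therefore like the coarsest quantizers to lie on the source side of the minimum cut. That cut itself depends on the quantizers, and Section 3 resolves this circularity with a fixed-point argument. Section 5 constructs a network in which every code faces the same trade-off.

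## 2. Lattice QMF with arbitrary quantization levels

For $\lambda\in(0,\infty)^N$, antenna $k$ will quantize with distortion $e^{\lambda_k}-1$. Let $\Delta_S=\operatorname{diag}(e^{\lambda_k}:k\notin S)$, and define
$$p(x)=-\log(1-e^{-x}),\qquad f(S,\lambda)=\mathbb E\log\det(I+\Delta_S^{-1}G_SG_S^T),$$
$$F(S,\lambda)=f(S,\lambda)-\sum_{k\in S}p(\lambda_k),\qquad R(\lambda)=\tfrac12\min_SF(S,\lambda).$$
The function $p$ is a convex decreasing bijection of $(0,\infty)$.

**Proposition 4.** Lattice QMF achieves every rate below $R(\lambda)$.

For unstructured random codes this is the noisy network coding bound [3]. The proof below shows that lattices lose nothing. It uses message repetition from [3], uncrossing from [1], relay maps of the kind used in [2], and dithered quantization [12].

*Proof.* Fix $\varepsilon>0$. By Rogers' covering theorem (see [13]), there are a dimension $r$ and a lattice $\Lambda\subset\mathbb R^r$ whose Voronoi cell $\mathcal V$ lies in the ball of radius $\sqrt r$ and satisfies
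$$\log\operatorname{vol}\mathcal V\ge\tfrac r2\log(2\pi e)-r\varepsilon .$$
Let $q$ be an odd prime. A basis of $\Lambda$ identifies $\mathbb F_q^r$ with both $q^{-1}\Lambda/\Lambda$ and $\Lambda/q\Lambda$.

Group $r$ channel uses into one symbol. Antenna $k$ transmits $a_k\in\mathbb F_q^r$ as the representative $X_k\in\mathcal V$ of the corresponding coset, so the power constraint always holds. On reception it computes
$$J_k=Q_\Lambda(Y_k/\tau_k+U_k),\qquad b_k=J_k\bmod q\Lambda\ \in\mathbb F_q^r .$$
Here $\tau_k^2=e^{\lambda_k}-1$, the map $Q_\Lambda$ is nearest-point quantization, and the dithers $U_k$ are independent and uniform on $\mathcal V$.

Let $\Omega$ collect the dithers and gains, which the destination knows. Given $(a,\Omega)$, the $b_k$ are independent. For uniform $a$, put $H_0=H(b\mid a,\Omega)$ and
$$\psi(S,S')=H(b_{S'^c}\mid a_{S^c},\Omega)-H_0 .$$

**Step 1: every rate per symbol below $\psi^*=\min_S\psi(S,S)$ is achievable.**

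Use $L$ blocks of $n$ symbols. Draw an independent uniformly random affine map over $\mathbb F_q$ for each node and each block. In every block, the source applies its map to the message. Every other node applies its map to its own $b$-sequence from the preceding block, or to $0$ in the first block.

Each antenna's codebook is thus a coset of a lattice between $\Lambda^n$ and $q^{-1}\Lambda^n$, reduced modulo $\Lambda^n$. For fixed $r$ and $q$, a relay performs $O(n^2)$ operations per block.

A *candidate* consists of a message and output sequences $\tilde b^1,\dots,\tilde b^L$ that agree with the destination's own outputs. It determines inputs $\tilde a^1,\dots,\tilde a^L$. Fix $\delta>0$, and call the candidate *plausible* if
$$P(\tilde b^j\mid\tilde a^j,\Omega^j)\ge e^{-n(H_0+\delta)}\quad\text{for all }j.$$
The destination outputs the message of a plausible candidate.

The true inputs in each block are i.i.d. uniform. By the law of large numbers, with probability tending to one the true run $(a^j,b^j)_j$ is plausible and satisfies
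$$P(b^j_{S'^c}\mid a^j_{S^c},\Omega^j)\le e^{-n(\psi(S,S')+H_0-\delta)}\quad\text{for all }j,S,S'.\tag{2}$$

Condition on such a run, and fix a candidate with a wrong message. Let $S_1$ be the source. Let $S_{j+1}$ consist of the source and the nodes at which $\tilde b^j$ differs from $b^j$. These sets are cuts.

A random affine map takes independent uniform values at two distinct points. Hence the $\tilde a^j_{S_j}$ are uniform and independent over $j$, while $\tilde a^j_{S_j^c}=a^j_{S_j^c}$. By Markov's inequality, the candidate is plausible with probability at most
$$\prod_{j=1}^L e^{n(H_0+\delta)}P(\tilde b^j\mid a^j_{S_j^c},\Omega^j).$$
Sum this over all $\tilde b$ with a given pattern $(S_j)$. They all satisfy $\tilde b^j_{S_{j+1}^c}=b^j_{S_{j+1}^c}$, so by (2) the sum is at most
$$\exp\Big(-n\sum_{j=1}^L\psi(S_j,S_{j+1})+2nL\delta\Big).\tag{3}$$

The identity
$$\psi(S,S')=H(a_{S^c},b_{S'^c}\mid\Omega)-H(a_{S^c})-H_0$$
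shows that $\psi$ is submodular in the pair $(S,S')$. Append the pair $(S_{L+1},S_1)$ to the $L$ pairs in (3). Repeatedly replace two incomparable pairs by their union and intersection. This does not increase the sum of the $\psi$-values. It ends in a chain, because the sum of the squared sizes increases at each step.

Each antenna occurs equally often in first and in second coordinates, and these counts are preserved. So the final pairs have the form $(T,T)$ with $T$ a cut. Since $\psi\le Nr\log q$,
$$\sum_{j=1}^L\psi(S_j,S_{j+1})\ge(L+1)\psi^*-Nr\log q .$$
The number of patterns does not depend on $n$. A union bound over messages and patterns, with $L$ large and $\delta$ small, proves Step 1. By averaging, the maps and dithers can then be fixed.

**Step 2: $\liminf_{q\to\infty}\psi(S,S)/r\ge\frac12F(S,\lambda)-2N\varepsilon$.**

We have
$$\psi(S,S)=I(X_S;b_{S^c},X_{S^c},\Omega)-\sum_{k\in S}H(b_k\mid a,\Omega).\tag{4}$$
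By the dithering lemma, $\tau_k(J_k-U_k)=Y_k+\tau_kE_k$, where the $E_k$ are uniform on $\mathcal V$ and independent of each other and of $(X,Y,G)$. The map $(J,U)\mapsto J-U$ is a measure-preserving bijection from $\Lambda\times\mathcal V$ to $\mathbb R^r$. Therefore
$$H(b_k\mid a,\Omega)\le H(J_k\mid X,G,U_k)=h(Z_k/\tau_k+E_k)-\log\operatorname{vol}\mathcal V\le\tfrac r2p(\lambda_k)+r\varepsilon .$$

As $q\to\infty$, couple the inputs so that they converge almost surely to independent uniform points of $\mathcal V$. Write $b_k$ with coordinates in $(-q/2,q/2)$. Almost surely it eventually equals the limiting $J_k$. Mutual information is lower semicontinuous under weak convergence. So the lower limit of the first term of (4) is at least $I(X_S;O\mid G)$, where the inputs are now uniform on $\mathcal V$ and
$$O=G_SX_S+(Z_k+\tau_kE_k)_{k\notin S}.$$

Let $\phi$ be the posterior density of $X_S$ in the Gaussian model with input variances $1$ and noise variances $e^{\lambda_k}$. Then
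$$h(X_S\mid O,G)\le-\mathbb E\log\phi(X_S\mid O,G).$$
The inputs and noises are centered and independent across antennas. The right side is therefore an affine function, with nonnegative coefficients, of their time-averaged variances. These variances are at most those of the Gaussian model. Hence
$$h(X_S\mid O,G)\le\tfrac r2\big(|S|\log(2\pi e)-f(S,\lambda)\big).$$
Since $h(X_S)=|S|\log\operatorname{vol}\mathcal V$, we obtain $I(X_S;O\mid G)\ge\frac r2f(S,\lambda)-rN\varepsilon$. This proves Step 2. Letting $\varepsilon\to0$ finishes the proof. ∎

## 3. Choosing the quantization levels

**Lemma 5 (ordering lemma).** Let $\ell_1\ge\dots\ge\ell_N>0$. There are a vector $\lambda$ and a cut $S$ minimizing $F(\cdot,\lambda)$ with the following property: $\lambda$ is a convex combination of permutations of $(\ell_1,\dots,\ell_N)$, each of which places $\ell_1,\dots,\ell_{|S|}$ on $S$.

*Proof.* First, $F(\cdot,\lambda)$ is submodular (compare [14]). To see this, let $X$ be standard Gaussian, and let $\hat Y$ be $GX$ plus independent Gaussian noise with variances $e^{\lambda_k}$. Then
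$$\tfrac12f(S,\lambda)=h(X_{S^c},\hat Y_{S^c}\mid G)-h(X_{S^c})-h(\hat Y_{S^c}\mid X,G).$$
The first term is submodular and the other two are modular. It follows that an intersection of minimizing cuts is a minimizing cut.

Let $\Pi$ be the convex hull of the permutations of $(\ell_i)$. On $\Pi\times[0,1]^N$, consider the correspondence
$$(\lambda,t)\ \mapsto\ \Big(\arg\max_{\lambda'\in\Pi}\langle t,\lambda'\rangle\Big)\times\operatorname{conv}\{\mathbf 1_T:\ T\text{ minimizes }F(\cdot,\lambda)\}.$$
Its values are nonempty and convex. Its graph is closed, because $F$ is continuous in $\lambda$ and there are finitely many cuts. By Kakutani's theorem it has a fixed point $(\lambda,t)$.

Write $t$ as a convex combination, with positive weights, of indicators of minimizing cuts. Their intersection $S$ is a minimizing cut, and $S=\{k:t_k=1\}$.

The vector $\lambda$ maximizes $\langle t,\cdot\rangle$ on $\Pi$, so it is a convex combination of maximizing permutations. Since $t$ is strictly larger on $S$ than off $S$, each such permutation places the $|S|$ largest values on $S$. ∎

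For $\theta>0$, define
$$c(\theta)=\begin{cases}1+\log\theta,&\theta\le1,\\ \theta,&\theta\ge1.\end{cases}$$

**Lemma 6.** Let $H$ be a matrix with $a$ columns. Let $\Delta=\operatorname{diag}(e^{\lambda_k})$ be indexed by its rows, and put $f_0=\log\det(I+\Delta^{-1}HH^T)$. For $\theta\ge0$,
$$\log\det(I+HH^T)\le f_0+\theta a+\sum_k(\lambda_k-\theta)^+.\tag{5}$$
For $\theta>0$ and $K\succeq0$,
$$\log\det(I+HKH^T)\le f_0+\min(\theta,1)\operatorname{tr}K+(\theta-1)^+a+\sum_k(\lambda_k-c(\theta))^+.\tag{6}$$

*Proof.* Write $K=U\operatorname{diag}(\nu_j)U^T$ with $U$ orthogonal, and let $B=\Delta^{-1/2}HU$. By the Cauchy–Binet formula,
$$\det(I+HKH^T)=\sum_{|\mathcal I|=|\mathcal J|}\det(B_{\mathcal I\mathcal J})^2\prod_{k\in \mathcal I}e^{\lambda_k}\prod_{j\in \mathcal J}\nu_j,
\qquad e^{f_0}=\sum_{|\mathcal I|=|\mathcal J|}\det(B_{\mathcal I\mathcal J})^2 .$$
Because $|\mathcal I|=|\mathcal J|$, every real $c$ satisfies
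$$\log\det(I+HKH^T)-f_0\le\sum_k(\lambda_k-c)^++\sum_j(c+\log\nu_j)^+ .$$
Taking $K=I$ and $c=\theta$ gives (5). The inequality $1+\log x\le x$ gives $c(\theta)+\log\nu\le\min(\theta,1)\nu+(\theta-1)^+$, and (6) follows. ∎

A *profile* is a nonincreasing function $\ell:(0,1]\to(0,\infty)$. For a profile, define
$$\Phi(u,\theta,c)=\int_0^up(\ell(v))\,dv+\theta u+\int_u^1(\ell(v)-c)^+\,dv .$$

**Proposition 7.** For every network and every profile, there are $\lambda$ and $u\in(0,1)$ such that
$$C_{\rm iid}-R(\lambda)\le\tfrac N2\Phi(u,\theta,\theta)\quad\text{for all }\theta\ge0,\tag{7}$$
$$\bar C-R(\lambda)\le\tfrac N2\Phi(u,\theta,c(\theta))\quad\text{for all }\theta>0.\tag{8}$$

*Proof.* For $i\ge2$, let $\ell_i$ be the average of $\ell$ on $((i-1)/N,i/N]$. Define $\ell_1$ by requiring $p(\ell_1)$ to be the average of $p\circ\ell$ on $(0,1/N]$. Then $\ell_1\ge\dots\ge\ell_N$.

Take $\lambda$ and $S$ from Lemma 5, and let $u=|S|/N\ge1/N$. The functions $p$ and $x\mapsto(x-c)^+$ are convex. Applying Jensen's inequality to the combination of permutations, and then to the averages, gives
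$$\sum_{k\in S}p(\lambda_k)\le N\int_0^up(\ell(v))\,dv,\qquad
\sum_{k\notin S}(\lambda_k-c)^+\le N\int_u^1(\ell(v)-c)^+\,dv .$$
Since $S$ is a minimizer, $2R(\lambda)=f(S,\lambda)-\sum_{k\in S}p(\lambda_k)$.

Now bound $C_{\rm iid}$ and the right side of (1) by their values at this cut. Apply Lemma 6 with $H=G_S$ and take expectations. For (8), use $\operatorname{tr}K\le|S|$ and $\min(\theta,1)+(\theta-1)^+=\theta$. ∎

## 4. Proofs of Theorem 1 and Corollary 3

### Theorem 1(a)

Take $\ell(v)=\log\sigma_j$ on $(2^{-j},2^{1-j}]$, for $j\ge1$. The recursion gives
$$p(\log\sigma_j)=\log\sigma_j-2\log\sigma_{j-1}.$$
Telescoping, we get
$$\int_0^{2^{1-j}}p(\ell(v))\,dv=\log\kappa-2^{1-j}\log\sigma_{j-1}.\tag{9}$$
For $u\in(2^{-j},2^{1-j}]$, choose $\theta=\log\sigma_{j-1}$. On this interval $\Phi(u,\theta,\theta)$ is affine in $u$, with slope
$$p(\log\sigma_j)+\theta-(\log\sigma_j-\theta)=0.$$
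By (9), its value at the right endpoint is $\log\kappa$. Now (7) and Proposition 4 prove (a). ∎

### Theorem 1(b)

Take $u_j$ and $\theta_j$ from the table below; these entries are exact. Put $u_0=0$ and $c_j=c(\theta_j)$. On $(u_{j-1},u_j]$, let the profile equal
$$h_j=\log(1+e^{\theta_j+c_j}).$$
Then $h_j>c_j$ and $p(h_j)=h_j-\theta_j-c_j$. Hence $\Phi(u,\theta_j,c_j)$ is constant on $(u_{j-1},u_j]$. Its value there is $\Phi_j=P_j+\theta_ju_j+T_j$, where
$$P_j=\sum_{i\le j}(u_i-u_{i-1})\,p(h_i),\qquad T_j=\sum_{i>j}(u_i-u_{i-1})(h_i-c_j)^+ .$$
The remaining columns are these quantities, rounded to four decimals.

| $j$ | $u_j$ | $\theta_j$ | $c_j$ | $h_j$ | $P_j$ | $T_j$ | $\Phi_j$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.184 | 2.5 | 2.5 | 5.0067 | 0.0012 | 0.0576 | 0.5188 |
| 2 | 0.289 | 1.5 | 1.5 | 3.0486 | 0.0063 | 0.0789 | 0.5187 |
| 3 | 0.399 | 1 | 1 | 2.1269 | 0.0203 | 0.0997 | 0.5190 |
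| 4 | 0.531 | 0.7 | 0.6433 | 1.5752 | 0.0509 | 0.0966 | 0.5192 |
| 5 | 0.666 | 0.5 | 0.3069 | 1.1758 | 0.1007 | 0.0854 | 0.5191 |
| 6 | 0.772 | 0.36 | −0.0217 | 0.8766 | 0.1578 | 0.0832 | 0.5188 |
| 7 | 0.844 | 0.24 | −0.4271 | 0.6040 | 0.2147 | 0.1014 | 0.5186 |
| 8 | 0.908 | 0.14 | −0.9661 | 0.3631 | 0.2908 | 0.1004 | 0.5183 |
| 9 | 0.958 | 0.07 | −1.6593 | 0.1857 | 0.3796 | 0.0719 | 0.5185 |
| 10 | 0.989 | 0.025 | −2.6889 | 0.0674 | 0.4643 | 0.0297 | 0.5187 |
| 11 | 1 | 0.004 | −4.5215 | 0.0109 | 0.5141 | 0 | 0.5181 |

Every $\Phi_j$ is below $0.5195$, whereas $\frac34\log2=0.51986\ldots$. Now (8) and Proposition 4 prove (b). ∎

### Corollary 3

Here $N=2N'$. Fix a joint law of the inputs and of the vector $\omega$ of transmit/listen modes. Let $G^\omega$ be $G$ with the rows of transmitting nodes and the columns of listening nodes set to zero. As in [2, 5], the value of a cut is at most
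$$H(\omega)+I(X_S;Y_{S^c}\mid X_{S^c},\omega)\le N'\log2+\tfrac12\mathbb E\log\det\big(I+G^\omega_SK_\omega(G^\omega_S)^T\big),$$
where $K_\omega=\mathbb E[X_SX_S^T\mid\omega]$ and $\mathbb E\operatorname{tr}K_\omega\le|S|$.

Inequality (6) is affine in $\operatorname{tr}K$. So the proof of (8), applied to the random matrix $G^\omega$, also bounds the minimum over $S$ of the last term. That minimum is at most $R(\lambda)+\frac{3N}8\log2$.

The half-duplex network can simulate the fading network $G^\omega$. Draw an i.i.d. schedule in advance, and let transmitting nodes substitute simulated noise for their outputs. The schedule and the simulated noise can be fixed along with the rest of the random code. The total gap is $N'+\frac38\cdot2N'=1.75N'$ bits. ∎

## 5. Proof of Theorem 2

The upper bound follows from Theorem 1(a) and $\bar C=C_{\rm iid}$.

The lower bound uses the link between Fisher information and estimation error, which also underlies converses for oblivious relays [15]. We do not assume that the relays are oblivious. A small amount of fading supplies the smoothness that the argument needs.

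### 5.1 The network

Fix integers $w,m\ge1$ with $w2^m+2\le N$. A parameter $A$ will tend to infinity. In Sections 5.1–5.3, $O(\cdot)$ and $o(\cdot)$ refer to this limit with $N,w,m$ fixed. They are uniform over codes and block lengths.

The relays form layers $L_0,\dots,L_m$, with $|L_0|=w$. For $l\ge1$, each relay in $L_0\cup\dots\cup L_{l-1}$ has exactly one *child* in $L_l$, and these children make up $L_l$. Thus
$$|L_l|=n_l:=w2^{l-1},$$
and there are $w2^m$ relays in all. Put
$$g_l=e^{A/n_l},\qquad\delta_l=g_l^{-3/4},$$
so that $g_l=g_{l+1}^2$. The links are as follows.

- Each node of $L_0$ hears only the source, with gain $\pm e^A$.
- For $l\ge1$, each node of $L_l$ hears only its parent, with gain $g_l(B+\delta_lW)$. Here $B$ is a uniform sign and $W\sim\mathcal N(0,1)$.
- The destination hears only the nodes of $L_m$, each with gain $\pm e^A$.

All signs are uniform, and all fading variables are independent across links and times. Any remaining nodes are isolated. This network has symmetric fading.

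**Lemma 8.** $C_{\rm iid}\ge A-o(1)$.

*Proof.* By Cauchy–Binet, $\frac12\log\det(I+G_SG_S^T)\ge\log|\det H|$ for every square submatrix $H$ of $G_S$. If $L_0\not\subseteq S$, or if $L_m$ meets $S$, then a single entry $\pm e^A$ suffices. So assume $L_0\subseteq S$ and $L_m\cap S=\emptyset$.

For a relay $v$ in a layer below $l$, let $\mathcal T(v,l)$ consist of $v$, its children in layers $\ge l$, and their descendants. We claim that if $v\in S$, then $\mathcal T(v,l)$ contains links from $S$ to $S^c$, with distinct transmitters, whose nominal gains have product $g_l$.

Use downward induction on $l$, and let $v'$ be the child of $v$ in $L_l$. If $v'\notin S$, take the link $v\to v'$. Otherwise $l<m$. Apply the claim to the disjoint sets $\mathcal T(v,l+1)$ and $\mathcal T(v',l+1)$, and use $g_{l+1}^2=g_l$. This proves the claim.

Apply it with $l=1$ to every $v\in L_0$. Each child hears only its parent, so the chosen links form a diagonal submatrix. Their nominal gains have product $g_1^w=e^A$. Finally, $\mathbb E\log|B+\delta_lW|\to0$. ∎

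### 5.2 Information across the layers

Choose a code, of block length $n$, for which
$$R:=\tfrac1nI(M;D\mid\mathcal G)\ge C-1/A .$$
Here $M$ is the message, $D$ is the destination's received sequence, and $\mathcal G$ collects all fading variables. Such a code exists by Fano's inequality. We will prove
$$R\le A+\tfrac12\log N-\tfrac w2\log\sigma_m+o(1).\tag{10}$$
We may assume $R\ge A-w\log\sigma_m$, since otherwise (10) holds already.

Let $Z_0$ be all the noise at the source and at $L_0$. For $l\ge1$, let $Z_l$ be all the noise at $L_l$. Define
$$\mathcal F_l=(M,Z_0,\dots,Z_{l-1}),\qquad I_l=\tfrac1nI(\mathcal F_l;D\mid\mathcal G)\qquad(1\le l\le m+1),$$
$$\mu_l=\frac1{nn_l}\,\mathbb E\big\|\mathbb E[Z_l\mid\mathcal F_l,D,\mathcal G]\big\|^2\in[0,1]\qquad(1\le l\le m).$$

The signs on the last hop are independent of the relay inputs. So $D$ has average power at most $1+n_me^{2A}$, and
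$$R\le I_1\le\dots\le I_{m+1}\le A+\tfrac12\log N.\tag{11}$$

The vector $Z_l$ is standard Gaussian and independent of $(\mathcal F_l,\mathcal G)$. Given also $D$, it can be estimated with mean square error $1-\mu_l$ per coordinate. The maximum-entropy bound therefore gives
$$I_{l+1}-I_l=\tfrac1nI(Z_l;D\mid\mathcal F_l,\mathcal G)\ge-\tfrac{n_l}2\log(1-\mu_l).\tag{12}$$

Thus forwarding noise costs rate. The next lemma shows that a layer cannot forward its signal without forwarding noise.

**Lemma 9.** For $1\le l\le m$,
$$I_l\le A+\tfrac{n_l}2\log(\mu_l+o(1))+o(1).$$

*Proof.* Fix $l$, and write $g=g_l$, $\delta=\delta_l$ and $d=nn_l$. Then $d\log g=nA$.

Let $i$ range over the $d$ pairs (node of $L_l$, time). Let $x_i$ be the symbol sent by that node's parent at that time. Then $\sum_i\mathbb Ex_i^2\le d$, and the node receives
$$Y_i=g(B_i+\delta W_i)x_i+z_i,\qquad\text{where } Z_l=(z_i).$$
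Let $\mathbf Y_i$ list the signals received at that time by all children of the same parent in layers $\ge l$. Put $\mathbf Y=(\mathbf Y_i)$ and $W=(W_i)$. Let $\mathcal G'$ be $\mathcal G$ with $W$ removed.

The network is acyclic, which gives two facts.

- (i) The vector $x$ is a function of $\mathcal F_l$ and the gains into layers below $l$.
- (ii) The sequence $D$ is a function of $\mathbf Y$, of $\mathcal G'$, and of further downstream noise that is independent of $(\mathcal F_l,\mathbf Y,\mathcal G)$.

**Step 1: few inputs are small.** Let $\tau=g^{-1/8}$ and $\beta=\frac1d\sum_i\Pr(|x_i|<\tau)$.

The channels $x_i\to\mathbf Y_i$ are memoryless and have total mean square gain at most $2mg^2$. Also $nR\le I(x;\mathbf Y\mid\mathcal G)$. Bound this by the sum over coordinates, reveal the indicator of $|x_i|<\tau$ in each, and apply the Gaussian capacity bound and Jensen's inequality. This gives
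$$\frac R{n_l}\le\log2+\frac\beta2\log(1+2mg^2\tau^2)+\frac{1-\beta}2\log\Big(1+\frac{2mg^2}{1-\beta}\Big)
\le\Big(1-\frac\beta8\Big)\log g+O(1).$$
Since $R\ge A-O(1)$ and $n_l\log g=A$, it follows that $\beta=O(1/A)$.

**Step 2: reduction to a smoothed signal.** Let $\eta=A^{-1/4}$. Let $W'$ be a standard Gaussian vector independent of everything else, and set
$$V_i=(B_i+\delta W_i)x_i+(\eta/g)W_i'.$$
By the chain rule and (ii),
$$nI_l\le I(\mathcal F_l,W;D\mid\mathcal G')\le I(V;D\mid\mathcal G')+I(\mathcal F_l,W;\mathbf Y\mid V,\mathcal G').\tag{13}$$
By (i), the last term equals $h(\mathbf Y\mid V,\mathcal G')$ minus the entropy of the unit-variance noise in $\mathbf Y$. We bound it by predicting $\mathbf Y$ from $(V,\mathcal G')$.

Predict $Y_i$ by $gV_i$. The mean square error is $1+\eta^2$.

Every other component of $\mathbf Y_i$ has the form $\zeta x_i+\text{noise}$. Its gain $\zeta$ is determined by $\mathcal G'$, is independent of $(x_i,B_i,V_i)$, and satisfies $\mathbb E\zeta^2\le2g_{l+1}^2=2g$. Predict this component by $\zeta B_iV_i$. Averaged over $i$, the mean square error is at most
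$$1+2g(\delta^2+\eta^2/g^2)=1+o(1).$$
By the maximum-entropy bound, the last term of (13) is at most $d\cdot o(1)$.

**Step 3: Fisher information.** Let $O=(D,\mathcal G')$, and define
$$T_i=\begin{cases}W_i/(\delta x_i)-gz_i,&|x_i|\ge\tau,\\[2pt] gW_i'/\eta,&|x_i|<\tau.\end{cases}$$
We claim that for smooth compactly supported $\varphi$ and bounded measurable $\chi$,
$$\mathbb E[\partial_i\varphi(V)\chi(O)]=\mathbb E[\varphi(V)\chi(O)T_i].\tag{14}$$

Condition on the message and on all noise, fading and auxiliary variables other than $(W_i,z_i,W_i')$. By (i), this fixes $x$. For a real number $s$, make the following shift.

- If $|x_i|\ge\tau$, shift $(W_i,z_i)$ by $s\,(1/(\delta x_i),-g)$.
- If $|x_i|<\tau$, shift $W_i'$ by $sg/\eta$.

In both cases $V$ moves by $se_i$, while $\mathbf Y$ and $\mathcal G'$ are unchanged. By (ii), $O$ is unchanged too. The likelihood ratio of this Gaussian shift has derivative $T_i$ at $s=0$. Differentiating the change-of-measure identity gives (14). No regularity of the relay functions beyond measurability is used.

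Because of the independent term $W'$, the vector $V$ has a smooth positive density given $O$. By (14), the gradient of its log-density is $-\mathbb E[T\mid V,O]$. Its average Fisher information is therefore
$$\mathsf J=\mathbb E\|\mathbb E[T\mid V,O]\|^2 .$$

By Step 1,
$$\mathbb E\|T+gZ_l\|^2\le\frac d{\delta^2\tau^2}+d\beta g^2(1+\eta^{-2})=dg^2\big(g^{-1/4}+O(A^{-1/2})\big).$$
The pair $(V,O)$ is a function of $(\mathcal F_l,D,\mathcal G,W')$, and $W'$ is independent of $(Z_l,\mathcal F_l,D,\mathcal G)$. Hence
$$\mathbb E\|\mathbb E[Z_l\mid V,O]\|^2\le d\mu_l.$$
The triangle inequality in $L^2$ now gives $\mathsf J\le dg^2(\mu_l+o(1))$.

Stam's isoperimetric inequality (see [16]) says that a density on $\mathbb R^d$ with Fisher information $\mathsf J$ has entropy at least $\frac d2\log(2\pi e\,d/\mathsf J)$. Applying it conditionally on $O$ and using Jensen's inequality,
$$h(V\mid O)\ge\frac d2\log\frac{2\pi e}{g^2(\mu_l+o(1))}.$$
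The power constraint gives $h(V\mid\mathcal G')\le\frac d2\log(2\pi e(1+o(1)))$. Subtracting,
$$I(V;D\mid\mathcal G')\le nA+\tfrac d2\log(\mu_l+o(1)).$$
Substituting into (13) proves the lemma. ∎

### 5.3 The recursion

Put $n_{m+1}=2n_m$ and
$$y_l=\exp\Big(\frac2{n_l}\big(A+\tfrac12\log N-I_l\big)\Big)\qquad(1\le l\le m+1).$$
By (11) and the assumption on $R$, we have $1\le y_l\le O(1)$.

Since $n_{l+1}=2n_l$, inequality (12) says that $y_{l+1}^2\le y_l(1-\mu_l)$. Lemma 9 gives $y_l\mu_l\ge1-o(1)$. Adding these,
$$y_l\ge y_{l+1}^2+1-o(1).$$
Starting from $y_{m+1}\ge1=\sigma_0$, we obtain $y_1\ge\sigma_m-o(1)$. Since $n_1=w$ and $R\le I_1$, this proves (10).

Combining (10) with Lemma 8 and letting $A\to\infty$ gives
$$\Gamma(N)\ge\tfrac w2\log\sigma_m-\tfrac12\log N.\tag{15}$$

### 5.4 Choice of parameters

For large $N$, choose $m$ with $\log_2N\le2^m<2\log_2N$, and let $w=\lfloor(N-2)/2^m\rfloor$. Then $\sigma_m^2\ge2^{2^m}\ge N$. Moreover,
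$$\log\kappa-2^{-m}\log\sigma_m=\sum_{j>m}2^{-j}\log(1+\sigma_{j-1}^{-2})\le2^{-m}\sigma_m^{-2}.$$
Hence
$$w\log\sigma_m\ge w2^m\log\kappa-1\ge(N-2-2\log_2N)\log\kappa-1 .$$
With (15), this gives $\Gamma(N)\ge\frac N2\log\kappa-O(\log N)$. ∎

## 6. Scope

The results concern a single destination. The quantization levels depend on the law of $G$, and Lemma 5 proves that they exist without giving an efficient way to find them. As in [2], the relay maps have polynomial complexity, but no such claim is made for the decoder.

Theorem 2 uses fading that the source and relays do not observe. For static networks, Theorem 1(b) lowers the upper bound on the optimal constant from $1/2$ to $3/8$ bit per antenna. The exact static constant remains open.
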